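# How hierarchical can modular Yukawa couplings be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the fully hierarchical three-generation Dirac spectra that modular invariance can produce near a finite value $\tau_0$ of the modulus, for generic superpotential couplings. The result holds for all integer weights, all finite-image representations and any regular Kähler metric. Masses of order $|\tau-\tau_0|^{n_a}$, with $n_1<n_2<n_3$, can be obtained if and only if $n_1+n_2+n_3\le 3(\ell-1)$, where $\ell=2$ at $\tau_0=i$, $\ell=3$ at $\tau_0=e^{2\pi i/3}$, and $\ell=1$ at all inequivalent points. Near $\tau=i$ the only such spectrum is thus $\epsilon^2:\epsilon:1$, with $\epsilon=|\tau-i|$. We prove that it is incompatible with triplet assignments and that it always gives an unrealistic mixing matrix at leading order. One heavy vector-like lepton pair removes the obstruction. We construct a level-3 model with $m_e:m_\mu:m_\tau\sim\epsilon^3:\epsilon:1$ that accommodates lepton masses and mixings with minimal Kähler potential, no flavons and couplings between $0.7$ and $1.5$.

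## Introduction

In modular invariant theories of flavour [1], Yukawa couplings are modular forms, and a mass hierarchy may signal that the modulus lies close to one of their zeros. Chapter 7 of Gherardi's thesis [2], based on Ref. [3], explores this idea near $\tau=i$. Its two models, with the lepton doublets in a triplet, give $m_e:m_\mu:m_\tau=0:\mathcal O(\epsilon):1$. The electron mass needs a second small parameter, and the mixing angles need moderately hierarchical Kähler and superpotential parameters. Whether this last feature is general is left there as an open question.

Other work has clarified the role of the residual symmetry. Novichkov, Penedo and Petcov [4] surveyed the levels $N\le5$, assigning to each matrix element the lowest power of $\epsilon$ allowed by its charge. They found no full hierarchy near $i$, and built a successful model near $\omega=e^{2\pi i/3}$. Feruglio [5] derived universal scaling laws for lepton triplets. Chen, Li, Liu and Ratz [6] classified patterns near $i$ and $\omega$ from the residual charges. They also showed that a mass determinant of weight below 12 vanishes only at fixed points, which leaves room for full hierarchies elsewhere from weight 36 onwards.

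Residual charges, however, give only *lower* bounds on the powers of $\epsilon$. An allowed entry may be absent because the required modular form does not exist [7], and the entries of a multiplet are correlated, so that minors may cancel identically. An *upper* bound follows directly when each entry has its own coefficient, as noted for Fricke groups in Ref. [8]. Here we obtain a sharp upper bound for arbitrary multiplets and weights, with the following outcome.

| $\tau_0$ | Attainable exponents $n_1<n_2<n_3$ |
|---|---|
| $i$ | $(0,1,2)$ |
| $\omega$ | $(0,1,2)$, $(0,1,3)$, $(0,1,4)$, $(0,1,5)$, $(0,2,3)$, $(0,2,4)$, $(1,2,3)$ |
| any other finite point | none |

Sections 1 and 2 set up the formalism, and Section 3 derives the table. Section 4 answers the question of Refs. [2,3]. Section 5 presents two models, one saturating the bound and one evading it. A technical case is treated in the Appendix.

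## 1. Modular invariant models

We consider a supersymmetric theory with superpotential $W=-e^{cT}Y(\tau)L\,H_d$. Each of $L$ and $e^c$ is a direct sum of irreducible multiplets of $\Gamma=\mathrm{SL}(2,\mathbb Z)$, transforming with
$$
J(\gamma,\tau)=\bigoplus_I(c\tau+d)^{-k_I}\rho_I(\gamma).
$$
The weights $k_I$ are integers, and the $\rho_I$ are unitary with finite image. Any weight or character of $H_d$, or of $W$ in supergravity, is absorbed into $e^c$. The results of Section 3 apply equally to quarks.

Let $V$ be the space of holomorphic matrices, bounded at $i\infty$, such that
$$
Y(\gamma\tau)=J_e^{-T}\,Y(\tau)\,J_L^{-1}.\tag{1}
$$
It is finite dimensional, and its coordinates are the superpotential couplings. Blocks connecting different pairs of multiplets have independent couplings.

A property is *generic* if it holds outside a proper algebraic subset of $V$. This is our definition of absence of tuning. Generic properties also hold for almost all real couplings, so imposing CP changes nothing.

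The Kähler metrics are required only to be modular covariant, real analytic and positive definite near $\tau_0$. Supersymmetry breaking is neglected.

We write $M_k$ for the weight-$k$ part of $\mathbb C[E_4,E_6]$, which is non-zero for $k=0,4,6,8,\dots$. Up to equivalence, $E_4$ and $E_6$ each have a single simple zero, at $\omega$ and $i$ respectively, while $\Delta=\eta^{24}$ has no finite zero. Let $\ell$ be the order of the stabiliser of $\tau_0$ in $\Gamma/\{\pm1\}$. Choosing a monomial $E_4^aE_6^b$ with $a\le2$, or one with $b\le1$, we see that
$$
\text{every non-zero }M_k\text{ contains a form of order at most }\ell-1\text{ at }\tau_0.\tag{2}
$$

## 2. Residual symmetry and mass exponents

As in Refs. [3–5], we linearise the residual symmetry by setting
$$
u=\frac{\tau-\tau_0}{\tau-\bar\tau_0},\qquad\tilde\varphi_I=(1-u)^{k_I}\varphi_I .
$$
We use these fields near $\tau_0$ and omit the tildes. A generator of the stabiliser of $\tau_0$ in $\Gamma$ acts as $u\to\zeta u$, with $\zeta$ a primitive $\ell$-th root of unity. On the fields it acts by constant unitary matrices $\sigma_L$ and $\sigma_e$, which we take diagonal. Thus
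$$
Y(\zeta u)=\sigma_e^{-1}Y(u)\,\sigma_L^{-1}.\tag{3}
$$

Take an entry of $Y$ of lowest order in $u$, use it to clear its row and column, and iterate. Each step is holomorphic and preserves Eq. (3). After reordering the fields, we obtain a covariant Smith normal form:
$$
Y=P\,\Sigma\,Q,\qquad\Sigma=\mathrm{diag}(u^{n_1},\dots,u^{n_r},0,\dots),\qquad 0\le n_1\le\dots\le n_r .\tag{4}
$$
Here $P$ and $Q$ are holomorphic and invertible at $u=0$, and
$$
P(\zeta u)=\sigma_e^{-1}P(u)\sigma_e,\qquad Q(\zeta u)=\sigma_LQ(u)\sigma_L^{-1},\qquad\zeta^{n_a}(\sigma_e)_{aa}(\sigma_L)_{aa}=1.\tag{5}
$$

The matrices $P$, $Q$ and the canonical normalisation factors are bounded, with bounded inverses. The non-zero masses therefore scale exactly as $|u|^{n_a}$, whatever the Kähler metric.

The sum $N_a=n_1+\dots+n_a$ is the lowest order of an $a\times a$ minor. The Taylor coefficients of the minors are polynomials in the couplings. Hence, for generic $Y$, the rank $r$ is maximal and **each $N_a$ takes its minimum value over $V$**. To bound the generic $N_a$ from above, it suffices to exhibit one choice of couplings.

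## 3. Bounds on the mass hierarchies

### 3.1 Irreducible multiplets

Let $h_L$ be the dimension of the space of holomorphic matrices $A(\tau)$ that vanish at $i\infty$ and obey
$$
A(\gamma\tau)=(c\tau+d)^2J_LA(\tau)J_L^{-1}.\tag{6}
$$
Define $h_e$ in the same way.

**Result 1.** *For any numbers of fields $L$ and $e^c$, the generic exponents satisfy*
$$
\sum_{a=1}^r\left\lfloor n_a/\ell\right\rfloor\le\min(h_L,h_e).\tag{7}
$$
*An irreducible multiplet of dimension at most five has $h=0$. If either $L$ or $e^c$ is such a multiplet, then $n_a\le\ell-1$ for all $a$.*

The idea is that an exponent $n_a\ge\ell$ which survives all variations of the couplings produces a cusp form of type (6). The tools are the duality between poles and modular forms [9] and the rigidity of low-dimensional representations of $\Gamma$ [10]. Related deformation arguments for generic maps of sheaves appear in Ref. [11].

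*Step 1: extending a pole.* Let $Z$ be a matrix of meromorphic one-forms near $\tau_0$, transforming as $Z\to J_LZJ_e^T$ under the stabiliser. Suppose that
$$
\operatorname{Res}_{\tau_0}\operatorname{tr}(ZX)=0\qquad\text{for all }X\in V.\tag{8}
$$
We claim that there is a global $\hat Z$ with this transformation law under all of $\Gamma$, which has the same principal part at $\tau_0$, no poles outside the orbit of $\tau_0$, and $\hat Z/d\tau\to0$ at $i\infty$.

Let $\Gamma'$ be the intersection of $\Gamma(4)$ with the kernels of all the $\rho_I$. It is normal, torsion free and of finite index, with regular cusps. Let $C$ be its compact modular curve, and $G=\Gamma/\Gamma'$. Forms of weight $k$ are the sections of a line bundle $\lambda^k$ on $C$. By Serre duality, a set of principal parts comes from a meromorphic section of $K_C\otimes\lambda^{-k}$ if and only if its total residue against every holomorphic section of $\lambda^k$ vanishes.

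Use $G$ to transport the principal part of $Z$ over the orbit of $\tau_0$ in $C$. The resulting data are $G$-invariant. Their total residue against any matrix of $\Gamma'$-forms of the appropriate weights therefore equals that against its $G$-average. This average lies in $V$, so the residue vanishes by Eq. (8). A global section thus exists, and its $G$-average is the required $\hat Z$.

*Step 2: generic couplings provide such poles.* Let $Y=P\Sigma Q$ be generic, take $X\in V$, and put $X'=P^{-1}XQ^{-1}$. Since $N_a$ is minimal, the leading $a\times a$ minor of $\Sigma+tX'$ has order at least $N_a$ for all $t$. Its term linear in $t$ is
$$
u^{N_a}\sum_{b\le a}u^{-n_b}X'_{bb}.
$$
By induction on $a$, each $u^{-n_a}X'_{aa}$ is holomorphic. Now define
$$
Z_{a,m}=u^{\ell m-1-n_a}\,Q^{-1}e_{aa}P^{-1}\,du,\qquad1\le m\le\lfloor n_a/\ell\rfloor,
$$
where $e_{aa}$ is a matrix unit. These forms are covariant by Eq. (5). They satisfy Eq. (8), because $\operatorname{tr}(Z_{a,m}X)$ is holomorphic. Each has a pole, whereas $Z_{a,m}Y$ and $YZ_{a,m}$ do not.

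Consequently $\hat Z_{a,m}Y/d\tau$ is a cusp form of type (6). These cusp forms are linearly independent. Indeed, if $\hat Z=\sum c_{am}\hat Z_{a,m}$ obeys $\hat ZY=0$, then $(Q\hat ZP)_{aa}=0$ for $a\le r$. The principal part of this entry is $\sum_mc_{am}u^{\ell m-1-n_a}du$, so all $c_{am}$ vanish. This gives the bound by $h_L$. The transposes of $Y\hat Z_{a,m}$ give the bound by $h_e$.

*Step 3: computing $h$.* Let $\rho$ be irreducible of dimension $d$. The weight drops out of Eq. (6), so $h$ counts the $G$-invariant holomorphic one-forms on $C$ with values in $\operatorname{End}\rho$. By Schur's lemma and the Hodge decomposition, the $G$-invariant cohomology of $C$ with these coefficients has dimensions $1,\,2h,\,1$.

Triangulate the sphere $C/G$ with the vertices $i,\omega,i\infty$, three edges and two faces, and lift the triangulation to $C$. Counting invariant cochains gives
$$
2-2h=c_S+c_{ST}+c_T-3d^2+2d^2,
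$$
where $c_\gamma$ is the sum of the squared eigenvalue multiplicities of $\rho(\gamma)$.

The matrices $\rho(S)$ and $\rho(ST)$ have at most two and three distinct eigenvalues, respectively. For $d=1,\dots,5$ we therefore have
$$
c_S\ge1,2,5,8,13,\qquad c_{ST}\ge1,2,3,6,9,\qquad c_T\ge d.
$$
In each case the sum is at least $d^2+2$, so $h=0$. ∎

In particular, if $L$ or $e^c$ is an irreducible triplet, every charged lepton mass near $\tau=i$ is of order $1$, of order $|u|$, or exactly zero. For such assignments, the massless electron of Refs. [2,3] is the only way to separate the three masses, at any level and weight.

### 3.2 Three generations

From now on $Y$ is $3\times3$, with $\det Y\not\equiv0$ for generic couplings.

**Result 2.** *For any assignment of weights and representations, the generic exponents satisfy*
$$
n_1+n_2+n_3\le3(\ell-1).\tag{9}
$$
*If $\sigma_L$ is proportional to the identity, then moreover $n_3\le\ell-1$.*

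There are three cases.

**(a) $L$ or $e^c$ is irreducible.** Result 1 applies.

**(b) $L$ or $e^c$ consists of three singlets.** By transposition we may suppose that it is $L$. Perform the Laplace expansion of $\det Y$, grouping the rows into the irreducible multiplets of $e^c$. Choose a term that does not vanish identically on $V$, and switch off all blocks that do not enter it. Each factor of this term is the determinant of a smaller model with irreducible $e^c$. By Result 1, a $d\times d$ factor has generic order at most $d(\ell-1)$. Adding these orders gives Eq. (9).

**(c) Both are a doublet plus a singlet.** We write
$$
Y=\begin{pmatrix}A&v\\w^T&s\end{pmatrix},\qquad\det Y=s\det A-w^T\operatorname{adj}(A)\,v.\tag{10}
$$
If $s\det A$ does not vanish identically on $V$, we set $v=w=0$ and use Result 1. Otherwise only the second term is present. The Appendix shows that its generic order is also at most $3(\ell-1)$.

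Finally, let $\sigma_L\propto\mathbb 1$. For $\ell=1$ the claim follows from Eq. (9). For $\ell>1$, one of the two generators $S$, $ST$ acts as a scalar on each multiplet of $L$, so $L$ consists of singlets. By Eq. (3), all powers of $u$ in row $i$ are congruent modulo $\ell$ to a single $\nu_i\in\{0,\dots,\ell-1\}$.

In each Laplace factor of case (b), the exponents are congruent to the $\nu_i$ of its rows, by Eq. (5), and are at most $\ell-1$. They therefore equal these $\nu_i$. It follows that the holomorphic matrix $\mathrm{diag}(u^{-\nu_i})\,Y$ is generically invertible at $u=0$, so the exponents of $Y$ are the $\nu_i$. ∎

### 3.3 Attainable patterns

Every strictly increasing triple allowed by Eq. (9) occurs. To see this, take all fields to be trivial singlets, so that $Y_{ij}\in M_{k_{ij}}$ with $k_{ij}=k_{e_i^c}+k_{L_j}$ even. A non-zero entry has generic order $o_{ij}=k_{ij}/2\bmod2$ at $i$, and $o_{ij}=k_{ij}\bmod3$ at $\omega$.

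The weights $k_{11},k_{22},k_{33},k_{12},k_{23}$ can be chosen freely. Taking the last two large, within their residue classes, makes the weights below the diagonal negative. Then $Y$ is upper triangular, with $o_{13}\equiv o_{12}+o_{23}-o_{22}\pmod\ell$. Its entries are independent, so
$$
N_1=\min_{i\le j}o_{ij},\qquad N_3=o_{11}+o_{22}+o_{33},
$$
$$
N_2=\min\{o_{ii}+o_{jj}\ (i<j),\ \ o_{12}+o_{33},\ \ o_{11}+o_{23},\ \ o_{12}+o_{23},\ \ o_{13}+o_{22}\}.
$$

The following choices realise all the triples allowed at $\omega$. The first line also applies at $i$.

| $(o_{11},o_{22},o_{33})$ | $(o_{12},o_{23},o_{13})$ | $(n_1,n_2,n_3)$ |
|---|---|---|
| $(1,1,1)$ | $(0,1,0)$ | $(0,1,2)$ |
| $(2,1,1)$ | $(0,1,0)$ | $(0,1,3)$ |
| $(2,2,1)$ | $(0,2,0)$ | $(0,1,4)$ |
| $(2,2,2)$ | $(0,1,2)$ | $(0,1,5)$ |
| $(1,2,2)$ | $(0,2,0)$ | $(0,2,3)$ |
| $(2,2,2)$ | $(0,2,0)$ | $(0,2,4)$ |
| $(2,2,2)$ | $(1,2,1)$ | $(1,2,3)$ |

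### 3.4 Away from the fixed points

For $\ell=1$, Eq. (9) says that $\det Y(\tau_0)$ is generically non-zero. At high weight the determinant still has zeros whose position depends on the couplings. These cannot generate a full hierarchy either.

**Result 3.** *For generic couplings, all finite zeros of $\det Y$ inequivalent to $i$ and $\omega$ are simple. Their exponents are therefore $(0,0,1)$.*

The determinant is a fixed monomial in $\eta^2,E_4,E_6$ times a polynomial in the couplings and in Klein's invariant $j$. Remove from this polynomial any powers of $j$ and $j-1728$. If the claim fails, its discriminant in $j$ vanishes identically. It then has a repeated irreducible factor $R(Y,j)$ of positive degree in $j$.

Choose a generic $Y_0$ and a root $j(\tau_0)\neq0,1728$ of $R(Y_0,j)$. The polynomial $\Phi(Y)=\det Y(\tau_0)$ is non-zero by Result 2, and it has a repeated factor vanishing at $Y_0$. We exclude this in each of the three cases.

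**(a)** Let $Y_0=P\Sigma Q$ have $c$ positive exponents at $\tau_0$. Consider $Z=Q^{-1}zP^{-1}du/u$, where $z\ne0$ is constant and supported in the corresponding $c\times c$ block. This form is covariant, because $-1\in\Gamma$ acts by a common sign on all the fields.

Both $ZY_0$ and $Y_0Z$ are holomorphic. If Eq. (8) held, Step 1 would give $h_L>0$ and $h_e>0$, contrary to Result 1. Hence the map sending $X\in V$ to the $c\times c$ block of $(P^{-1}XQ^{-1})(\tau_0)$ is onto.

This map is the differential at $Y_0$ of the $c\times c$ Schur complement of $(P^{-1}YQ^{-1})(\tau_0)$. Near $Y_0$, therefore, $\Phi$ is a non-vanishing function times the determinant of $c^2$ independent coordinates. It has no repeated factor through $Y_0$.

**(b)** Here $\Phi$ has degree at most one in each coupling, so it has no repeated factor.

**(c)** Here $\Phi$ has degree at most one in the couplings of $s$, $v$ and $w$, so a repeated factor depends only on $A$. Its square must divide each term of Eq. (10). The second term is linear in $A$, and must then vanish identically at $\tau_0$. The square thus divides $\det A(\tau_0)$, which is excluded by argument (a) applied to $A$. ∎

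## 4. Lepton mixing near $\tau=i$

We allow any covariant neutrino mass matrix that is meromorphic near $\tau_0$ before canonical normalisation. This includes the Weinberg operator, and seesaw models whose heavy mass matrix is singular at $\tau_0$, as in Refs. [2,3]. The neutrino couplings need not be generic. We denote the PMNS matrix by $U$.

**Result 4.** *Suppose that the generic charged lepton exponents at $\tau_0=i$ are all different. Let $u\to0$ along a line on which the neutrino masses are distinct for small $u\neq0$. Then, up to a permutation of its entries, one row of $|U|$ equals*
$$
(1,0,0)+\mathcal O(|u|)\qquad\text{or}\qquad\left(\tfrac1{\sqrt2},\tfrac1{\sqrt2},0\right)+\mathcal O(|u|).\tag{11}
$$

Since $n_3\ge2$, Result 2 shows that $\sigma_L$ is not proportional to the identity. It therefore has a simple eigenvalue.

We normalise the fields with the hermitian square root of the Kähler metric, which preserves covariance. This replaces $Q$ in Eq. (4) by a matrix $Q'$ such that $Q'(0)$ commutes with $\sigma_L$.

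Let $\psi$ be a unit vector in the span of the $k$ lightest charged lepton states. Eq. (4) gives $(Q'\psi)_a=\mathcal O(|u|)$ for $a\le3-k$, because the exponents are distinct. These spans therefore converge, with error $\mathcal O(|u|)$, to $\sigma_L$-invariant subspaces. Hence the limiting flavour states are eigenvectors of $\sigma_L$, and any eigenvector with a simple eigenvalue is one of them.

For the neutrinos, put $u=te^{i\phi}$ with $t$ real. Multiply $m_\nu^\dagger m_\nu$ by an even power of $t$ to remove any pole. The resulting hermitian matrix is analytic in $t$ and obeys
$$
H(-t)=\sigma_LH(t)\sigma_L^{-1}.
$$
By Rellich's theorem [12], such an analytic hermitian family has eigenvalues and orthonormal eigenvectors analytic at $t=0$. The reflection $t\to-t$ permutes the three eigenvalue branches by an involution, and $\sigma_L$ permutes the limiting eigenlines in the same way. There are two possibilities.

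- The involution is trivial. A simple eigenvector of $\sigma_L$ is then both a flavour state and a neutrino mass state, which gives the first pattern.
- The involution exchanges two lines. On their span, $\sigma_L$ has two opposite eigenvalues, whose eigenvectors are equal mixtures of the two lines. At least one of these eigenvalues is simple in the full space, which gives the second pattern. ∎

This answers the question of Refs. [2,3] whenever all three masses are generated by $Y(\tau)$. The spectrum $(0,1,2)$ requires an expansion parameter of about $(m_em_\mu/m_\tau^2)^{1/3}\approx0.025$. The smallest element of $|U|$ is instead $0.15$, and it belongs to the row $(0.82,0.55,0.15)$. The corrections in Eq. (11) must therefore be enhanced by the Lagrangian parameters, whatever the level, weights and representations.

A similar conclusion holds for a full hierarchy at $\omega$, if $\sigma_L$ is not scalar. A simple eigenvector of $\sigma_L$ is again a limiting flavour state. It is also an eigenvector of the limit of $m_\nu^\dagger m_\nu/\operatorname{tr}(m_\nu^\dagger m_\nu)$, which commutes with $\sigma_L$. Unless all three neutrinos become degenerate, another eigenspace is orthogonal to it, so some element of $U$ tends to zero.

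Apart from that degenerate case, a full hierarchy with no suppressed element of $U$ thus requires $\tau_0=\omega$, three singlets $L$ of equal residual charge, and exponents $(0,1,2)$. This is the kind of model found in Ref. [4], whose conditions on mixing are related to those of Ref. [13]. Our results show that higher levels and weights offer no alternative at finite $\tau_0$.

## 5. Models

We work near $\tau=i$ at level 3, with neutral Higgs fields. Let $g=12\eta^8$, a form of weight 4 whose character $\chi$ has order three. It satisfies $g^3=E_4^3-E_6^2$, so that $g(i)=E_4(i)\approx1.456$.

We label by $(k,p)$ a singlet of weight $k$ and representation $\chi^{-p}$. An operator with total labels $(k,p)$, where $p$ is reduced to $0$, $1$ or $2$, has its coefficient in $g^pM_{k-4p}$. The vanishing entries below are thus modular zeros in the sense of Ref. [7]. We keep all the allowed Yukawa, mass and Weinberg terms.

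### 5.1 Model 1: minimal field content and inverted ordering

| | $L_1$ | $L_{2,3}$ | $e^c_1$ | $e^c_{2,3}$ |
|---|---|---|---|---|
| $(k,p)$ | $(3,1)$ | $(5,2)$ | $(3,2)$ | $(1,1)$ |

After constant rotations among identical fields, the Yukawa matrix and the coefficient of the Weinberg operator are
$$
Y=\begin{pmatrix}cE_6&0&a\,gE_4\\0&b_1E_6&b_2E_6\\0&0&b_3E_6\end{pmatrix},\qquad
\mathcal C^\nu=\begin{pmatrix}0&c_{12}E_4^2&c_{13}E_4^2\\c_{12}E_4^2&c_{22}\,gE_6&c_{23}\,gE_6\\c_{13}E_4^2&c_{23}\,gE_6&c_{33}\,gE_6\end{pmatrix}.
$$
Here $(N_1,N_2,N_3)=(0,1,3)$, so that $m_e:m_\mu:m_\tau\sim|u|^2:|u|:1$.

With minimal Kähler potential, the states $e,\mu,\tau$ tend to $L_1,L_2,L_3$. The neutrino ordering is inverted, and at leading order
$$
\tan\theta_{23}=|c_{13}/c_{12}|,\qquad\theta_{13}=0,\qquad\theta_{12}=\pi/4 .
$$
Unlike in the first model of Refs. [2,3], the electron is massive and $\theta_{23}$ is unconstrained. The remaining defects are those required by Result 4.

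### 5.2 Model 2: a vector-like pair and large mixing

We now add a fourth field $e_4^c$ and a field $\Psi$ of opposite hypercharge. They act as Froggatt–Nielsen messengers [14] with modular forms as masses, as heavy quarks do in Ref. [15].

| | $L_1$ | $L_{2,3}$ | $e^c_1$ | $e^c_{2,3}$ | $e^c_4$ | $\Psi$ |
|---|---|---|---|---|---|---|
| $(k,p)$ | $(2,0)$ | $(6,2)$ | $(2,2)$ | $(0,1)$ | $(4,0)$ | $(4,1)$ |

All three doublets have the same residual charge, $\sigma_L=-\mathbb 1$. The operators $e_1^cL_1$, $e^c_{2,3}L_1$, $e^c_4L_{2,3}$ and $e^c_{2,3}\Psi$ have labels $(4,2)$, $(2,1)$, $(10,2)$ and $(4,2)$, and are absent. Up to constant rotations, the general superpotential is
$$
\begin{aligned}
W_e={}&-\big[a\,gE_4\,e_1^cL_3+E_6\,(b_1e_2^cL_2+b_2e_2^cL_3+b_3e_3^cL_3+c\,e_4^cL_1)\big]H_d\\
&-\Lambda\,\big(gE_4\,e_4^c+\kappa E_6\,e_1^c\big)\Psi .
\end{aligned}
$$

The pair remains heavy at $\tau=i$. Integrating it out sets $e_4^c=-\kappa E_6\,e_1^c/(gE_4)$ and leaves a regular Kähler metric for the light fields. We obtain
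$$
Y=\begin{pmatrix}-c\kappa\dfrac{E_6^2}{gE_4}&0&a\,gE_4\\0&b_1E_6&b_2E_6\\0&0&b_3E_6\end{pmatrix},\qquad
\mathcal C^\nu=\begin{pmatrix}c_{11}E_4&c_{12}\,g^2&c_{13}\,g^2\\c_{12}\,g^2&c_{22}\,gE_4^2&c_{23}\,gE_4^2\\c_{13}\,g^2&c_{23}\,gE_4^2&c_{33}\,gE_4^2\end{pmatrix}.\tag{12}
$$
The effective entry $Y_{11}$ is not a holomorphic modular form, which is how Result 2 is evaded. Now $(N_1,N_2,N_3)=(0,1,4)$, and therefore
$$
m_e:m_\mu:m_\tau\sim|u|^3:|u|:1\tag{13}
$$
for any regular Kähler metric. At the same time $\mathcal C^\nu(i)$ is an arbitrary symmetric matrix. No mixing angle is suppressed by $u$ or driven to a special value, as in anarchical models [16].

Eq. (13) predicts $m_em_\tau^2/m_\mu^3=\mathcal O(1)$. The values used in Ref. [2], $m_e/m_\mu=0.0048$ and $m_\mu/m_\tau=0.0565$, give $1.5$. The same scaling has been obtained near the cusp, for example in Ref. [17].

To estimate the couplings, we take the minimal metric $(2\operatorname{Im}\tau)^{-k}$ and work at leading order in $u$. Ramanujan's identity gives $E_6'(i)=-i\pi E_4(i)^2$, so that
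$$
x\equiv\frac{E_6}{2\operatorname{Im}\tau\;gE_4}\simeq\pi u .
$$
Up to relative corrections of order $|x|^2$, the masses obey
$$
\frac{m_\mu}{m_\tau}=\left|\frac{b_1}{a}\,x\right|,\qquad\frac{m_e}{m_\mu}=\left|\frac{c\kappa b_3}{ab_1}\,x^2\right|.
$$
The left-handed rotation differs from the identity by $\mathcal O(|x|^2)$. Both mass ratios are reproduced by
$$
a=b_1=b_2=b_3=c=1,\qquad\kappa=1.5,\qquad|\tau-i|\simeq2|u|=0.036 .
$$

In the canonical neutrino mass matrix, the coefficients $c_{11}$, $c_{1a}$ and $c_{ab}$, with $a,b=2,3$, appear with relative factors $y^2$, $y$ and $1$, where $y=1/(4E_4(i))\approx0.172$. These factors are specific to the minimal metric.

As an example, we take the angles used in Ref. [2],
$$
\sin^2\theta_{12}=0.304,\qquad\sin^2\theta_{13}=0.02219,\qquad\sin^2\theta_{23}=0.573,
$$
and choose $\delta=-\pi/2$. The matrix $m_\nu=U^*\,\mathrm{diag}(-4.0,\,9.5,\,50.3)\,U^\dagger$ meV has the measured splittings. Its entries have moduli
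$$
|m_\nu|\approx\begin{pmatrix}1.0&6.9&6.7\\6.9&30.5&21.7\\6.7&21.7&24.1\end{pmatrix}\text{meV}.
$$
With an overall scale of $30$ meV, this corresponds to
$$
|c_{ij}|\approx\begin{pmatrix}1.1&1.3&1.3\\1.3&1.0&0.7\\1.3&0.7&0.8\end{pmatrix}.
$$

All dimensionless couplings thus lie between $0.7$ and $1.5$ in modulus. For comparison, the first benchmark of Refs. [2,3] has $m_e=0$, charged lepton couplings spread over a factor of $40$, and Kähler metrics with condition numbers $12$ and $16$. As in that model, the parameters outnumber the observables. Model 2 explains the two charged lepton hierarchies, while the neutrino parameters are accommodated rather than predicted.

## 6. Conclusions

For three generations and generic couplings, a modular Yukawa determinant vanishes to order at most three at $\tau=i$ and six at $\tau=\omega$. Its other finite zeros are simple. These bounds do not depend on the level, weights, representations or Kähler metric, and every fully hierarchical pattern they allow is realised.

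Near $\tau=i$ this leaves only the spectrum $\epsilon^2:\epsilon:1$. It requires reducible assignments for both $L$ and $e^c$, and it forces one of the mixing patterns in Eq. (11). A single vector-like pair is enough to obtain $\epsilon^3:\epsilon:1$ together with unconstrained mixing.

We have not treated the cusp, fractional weights, flavons, or additional symmetries that restrict the space of couplings. It also remains to be seen whether Model 2 has a non-abelian version that predicts the mixing angles.

## 7. Appendix: the case of two doublets

We bound the generic order of $w^TBv$, where $B=\operatorname{adj}A$, assuming that it does not vanish identically on $V$. The map $A\mapsto B$ is linear and invertible.

**A basis of doublets.** We use the following result [18]. Let $\rho$ be an irreducible doublet with $\rho(T)=\mathrm{diag}(e^{2\pi ir_1},e^{2\pi ir_2})$ and $0\le r_1<r_2<1$. Its holomorphic modular forms are a free $\mathbb C[E_4,E_6]$-module with basis $F$, $DF$. Here $F$ has weight $k=6(r_1+r_2)-1$, and $D=q\,d/dq-kE_2/12$ with $q=e^{2\pi i\tau}$.

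Write $\mathcal F=(F,DF)=\mathrm{diag}(q^{r_1},q^{r_2})\,\mathcal F_0(q)$. The determinant of $\mathcal F$ is a non-zero form of weight $12(r_1+r_2)$ and of order at least $r_1+r_2$ at the cusp. It is therefore a multiple of $\eta^{24(r_1+r_2)}$. Thus $\mathcal F$ is invertible at every finite $\tau$, and $\mathcal F_0$ is invertible at $q=0$.

The first row of $\mathcal F_0(0)$ is proportional to $(1,\alpha)$, with $\alpha=r_1-k/12$. We have $\alpha\ne0$. Otherwise $F/\eta^{2k}$ would be a holomorphic form of weight zero, hence a constant vector, contradicting irreducibility.

**Reduction to scalar forms.** Apply this to $v$, and with primed symbols to $w$:
$$
v=v_0F+v_1DF,\qquad w=w_0F'+w_1DF'.
$$
The coefficients $v_b$ and $w_a$ range independently over full spaces $M_m$.

The entries of $\mathcal F'^TB\mathcal F$ are scalar forms with a common character. Write its value on $T$ as $e^{2\pi i\mu}$, with $0\le\mu-r_1-r_1'<1$. Then
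$$
\mathcal F'^TB\mathcal F=\eta^{24\mu}f,\qquad w^TBv=\eta^{24\mu}\sum_{a,b=0}^1w_af_{ab}v_b,\tag{14}
$$
where $f_{ab}\in M_{K+2a+2b}$ for some integer $K$.

Conversely, any such $f$ defines a holomorphic covariant $B$. It is bounded at the cusp precisely when
$$
\big(\mathcal F_0'^{-T}f\,\mathcal F_0^{-1}\big)_{ij}=\mathcal O(q^{\nu_{ij}}),\qquad\nu_{ij}=\lceil r_i'+r_j-\mu\rceil .\tag{15}
$$
We have $\nu_{11}=0$, $\nu_{12}\le1$, $\nu_{21}\le1$ and $\nu_{22}\le2$. If $\nu_{22}=2$, then $\nu_{12}=\nu_{21}=1$.

Consider in particular $f=\Delta\phi$, with $\phi_{ab}\in M_{K-12+2a+2b}$. If $\nu_{22}\le1$, Eq. (15) holds automatically. If $\nu_{22}=2$, it reduces to the single condition
$$
\big(\alpha\alpha'\phi_{00}-\alpha'\phi_{01}-\alpha\,\phi_{10}+\phi_{11}\big)_{q=0}=0,\tag{16}
$$
whose four coefficients are non-zero.

**The general case.** Suppose that $(\nu_{22},K)\ne(2,8)$. Choose $(a,b)$ such that $w_af_{ab}v_b$ does not vanish identically on $V$, and set the other coefficients of $v$ and $w$ to zero. By Eq. (2), $w_a$ and $v_b$ can each be chosen of order at most $\ell-1$. The same holds for $f_{ab}$:

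- If its weight is $0,4,6,8,10$ or $14$, it is a multiple of $E_4^mE_6^n$ with $m\le2$ and $n\le1$.
- Otherwise the space available to $\phi_{ab}$ is non-zero, and we choose $\phi_{ab}$ as in Eq. (2). When Eq. (16) is required, we satisfy it by adjusting another entry of $\phi$. Such an entry exists unless the weights of $\phi$ are $(-4,-2,-2,0)$, that is, unless $K=8$.

The product therefore has order at most $3(\ell-1)$.

**The exceptional case.** Let $\nu_{22}=2$ and $K=8$. The matrix
$$
f^{(0)}=\begin{pmatrix}E_4\\\alpha'E_6\end{pmatrix}\begin{pmatrix}E_4&\alpha E_6\end{pmatrix}
$$
satisfies Eq. (15), because the second component of $(E_4,\alpha E_6)\mathcal F_0^{-1}$ vanishes at $q=0$, and likewise for the primed quantities.

It is the only solution up to normalisation. Indeed, Eq. (15) forces the constant term of any solution to be proportional to that of $f^{(0)}$. After subtracting a multiple of $f^{(0)}$, we are left with cusp forms of weights $8,10,10,12$. Only $f_{11}\propto\Delta$ can survive, and it is excluded by Eq. (16). Hence
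$$
w^TBv\propto\eta^{24\mu}\,(w_0E_4+\alpha'w_1E_6)(v_0E_4+\alpha v_1E_6).
$$
Every monomial of positive weight is divisible by $E_4$ or $E_6$, so each bracket ranges over a full space $M_m$. By Eq. (2), the generic order is at most $2(\ell-1)$. This completes the proof of Result 2. ∎
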